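\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}

\begin{document}

\title{A short proof of Ben-Ezra's theorem on the IA-congruence kernel
of free metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_n$ be the free metabelian group of rank $n\geq4$. Ben-Ezra
proved that the kernel of $\widehat{IA(\Phi_n)}\to Aut(\hat\Phi_n)$ has a
direct factor, central in $\widehat{IA(\Phi_n)}$, which is a product of $n$
copies of the congruence kernel of $SL_{n-1}(\Z[x^{\pm1}])$.

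We give a short proof of this theorem. The original proof rests on a long
study of relative elementary subgroups over a Laurent polynomial ring in
$n$ variables. We replace it by an observation on split extensions and a
functional equation for a family of transvections.
\end{abstract}

\tableofcontents

\section{Introduction}

For $d\geq3$, every subgroup of finite index in $GL_d(\Z)$ contains the
kernel of reduction modulo some positive integer. This is the solution of
the classical congruence subgroup problem, due to Mennicke \cite{Me} and to
Bass, Lazard and Serre \cite{BLS}. For $d=2$ the statement is false.

Since $GL_d(\Z)=Aut(\Z^d)$, the problem can be posed with $\Z^d$ replaced by
any finitely generated group $\Gamma$. Given $G\leq Aut(\Gamma)$ and a
characteristic subgroup $M\leq\Gamma$ of finite index, let $G(M)$ be the
group of elements of $G$ that act trivially on $\Gamma/M$. Write a hat for
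profinite completion and a bar for closure in the completion. The
\emph{congruence kernel} is
\[
C(G,\Gamma)=\ker\bigl(\hat G\to Aut(\hat\Gamma)\bigr)
=\bigcap_M\overline{G(M)}.
\]
It is trivial exactly when every finite index subgroup of $G$ contains some
$G(M)$.

Take for $\Gamma$ the free metabelian group $\Phi_n=F_n/F_n''$. In ranks $2$
and $3$ the congruence kernel of $Aut(\Phi_n)$ contains a free profinite
group of countably infinite rank, see \cite{BL}. In higher rank, Ben-Ezra
\cite{BE1,BE2} approached the problem through the group
$IA(\Phi_n)=\ker(Aut(\Phi_n)\to GL_n(\Z))$. Our purpose is to give a short
proof of the main theorem of \cite{BE1}, together with the centrality
statement that accompanies it there.

\begin{thm}[Ben-Ezra]\label{thm:main}
Let $n\geq4$. There are closed normal subgroups $N,C_1,\dots,C_n$ of
$C(IA(\Phi_n),\Phi_n)$ with the following properties.
\begin{itemize}
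\item $C(IA(\Phi_n),\Phi_n)=N\times C_1\times\dots\times C_n$.
\item Each $C_i$ is isomorphic to
\[
\ker\bigl(\widehat{SL_{n-1}(\Z[x^{\pm1}])}\to
SL_{n-1}(\widehat{\Z[x^{\pm1}]})\bigr).
\]
\item Each $C_i$ is central in $\widehat{IA(\Phi_n)}$.
\end{itemize}
\end{thm}

The kernel in the second item is not finitely generated, as is shown in
\cite[\S4]{BE1} by the method of Kassabov and Nikolov \cite{KN}. Hence
$C(IA(\Phi_n),\Phi_n)$ is not finitely generated. It is also known that $N$
is central \cite{BE2}. We neither use nor reprove these further results.

Each $C_i$ comes from a retract of $IA(\Phi_n)$ isomorphic to
\[
L=\ker\bigl(GL_{n-1}(\Z[x^{\pm1}])\to GL_{n-1}(\Z)\bigr),\qquad x\mapsto1.
\]
One has to identify the congruence kernel of $L$, and then to show that it
is central in $\widehat{IA(\Phi_n)}$. In \cite{BE1} both steps depend on
Lemma 7.1 of that paper, which places certain relative elementary subgroups
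over $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ inside the group generated by the
$m$-th powers in $IA(\Phi_n)$. Its proof, a case by case treatment of four
families of matrices, takes up a large part of the paper.

We need no statement about these subgroups. For the first step, we observe
that $L$ is finitely generated and has a complement in
$GL_{n-1}(\Z[x^{\pm1}])$, so that its completion embeds in the completion of
that group. For the second, we represent an element of $C_i$, in a given
finite quotient, by a matrix $\lambda$ coming from a $2\times2$ block of $L$.
The block can be chosen to suit the generator of $IA(\Phi_n)$ with which
$\lambda$ should commute. This settles all generators but one type at once.
For the remaining type, the conjugate of the generator by $\lambda$ is a
function $\xi$ of a single entry of $\lambda$, and $\xi$ satisfies an
equation
\[
\xi(g+h)\,\eta(0)=\xi(g)\,\eta(h).
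\]
This equation reduces the question to the case in which $\lambda$ comes from
an elementary matrix, and then $\lambda$ is trivial in the finite quotient.

The retracts and the groups $C_i$ are those of \cite{BE1}. So is the plan of
testing centrality on generators after moving a representative into a
$2\times2$ block. Proposition \ref{prop:block} is the argument of \cite{KN}
and \cite[Corollary 2.3]{BE1}, and \S\ref{sec:transvections} is a variant of
\cite[Proposition 6.1]{BE1}. Calculating with transvections that are additive
in both the row and the column goes back to Suslin \cite{Su} and van der
Kallen \cite{vdK}. The equation for $\xi$ is related to the additivity of
commutators of opposite elementary matrices, which appears in
\cite[\S7.4]{BE1} and in the work of Vavilov and Zhang \cite{VZ}. Apart from
the matrix description of $IA(\Phi_n)$, the results we quote are Theorems
\ref{thm:classical} and \ref{thm:generators}. All of them are also inputs to
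the proof in \cite{BE1}.

In \S\ref{sec:background} we collect facts about matrix groups over
$\Z[x^{\pm1}]$, and in \S\ref{sec:IA} we describe the retracts of
$IA(\Phi_n)$. The groups $C_i$ are defined and computed in \S\ref{sec:Ci}.
In \S\ref{sec:central} we deduce Theorem \ref{thm:main} from a commutation
lemma, which is proved in \S\ref{sec:transvections} and \S\ref{sec:lemma}.

\section{Background on $K_2$ and on congruence kernels}\label{sec:background}

Throughout this section $d\geq3$, and we use the following notation.
\begin{itemize}
\item $S=\Z[x^{\pm1}]$ and $J_m=mS+(x^m-1)S$ for $m\geq1$. Every ideal of
finite index contains some $J_m$, so $\hat S=\varprojlim S/J_m$.
\item For $X\leq GL_d(S)$, the subgroup $X[m]$ consists of the elements of
$X$ congruent to $I$ modulo $J_m$, and
\[
K(X)=\ker\bigl(\hat X\to GL_d(\hat S)\bigr)=\bigcap_m\overline{X[m]}.
\]
\item $\eps_{pq}(a)$ is the elementary matrix with $a$ in position $(p,q)$.
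\item $SL^{kl}$ is the copy of $SL_2(S)$ in the rows and columns $k,l$ of
$SL_d(S)$.
\end{itemize}

The Steinberg group $St_d(A)$ of a commutative ring $A$ has generators
$\teps_{pq}(a)$, for $p\neq q$ and $a\in A$, and relations
\begin{align*}
\teps_{pq}(a)\teps_{pq}(b)&=\teps_{pq}(a+b),\\
[\teps_{pq}(a),\teps_{qr}(b)]&=\teps_{pr}(ab)&&(p\neq r),\\
[\teps_{pq}(a),\teps_{rs}(b)]&=1&&(q\neq r,\ p\neq s).
\end{align*}
The kernel of the map $St_d(A)\to SL_d(A)$, $\teps_{pq}(a)\mapsto\eps_{pq}(a)$,
is denoted by $K_2(d,A)$. For units $a,b$, the Steinberg symbol is
$h(ab)h(a)^{-1}h(b)^{-1}$, where $h(a)=w(a)w(-1)$ and
$w(a)=\teps_{12}(a)\teps_{21}(-a^{-1})\teps_{12}(a)$.

\begin{thm}\label{thm:classical}
Let $d\geq3$.
\begin{enumerate}
\item \textup{(Mennicke \cite{Me}, Bass--Lazard--Serre \cite{BLS})}
$K(GL_d(\Z))=1$.
\item \textup{(Suslin \cite{Su})} $SL_d(S)$ is generated by elementary
matrices.
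\item \textup{(Stein--Dennis \cite[Theorem 2.7]{SD})} If $A$ is a semilocal
commutative ring, for instance a finite one, then $K_2(d,A)$ is generated by
Steinberg symbols.
\end{enumerate}
\end{thm}

By Part 2 and the commutator relations, $SL_d(S)$ is generated by the
finitely many matrices $\eps_{pq}(1)$ and $\eps_{pq}(x^{\pm1})$. From Part 3
we need only that every element of $K_2(d,A)$ is a word in the generators
$\teps_{12}(a)$ and $\teps_{21}(a)$. Permuting the indices, we may replace
$1,2$ by any pair $k\neq l$.

\begin{prop}\label{prop:block}
For all $k\neq l$, the group $K(SL_d(S))$ lies in the closure of $SL^{kl}$
in $\widehat{SL_d(S)}$.
\end{prop}

\begin{proof}
Let $\Delta$ be a normal subgroup of finite index in $SL_d(S)$. The set of
$a\in S$ such that $\eps_{pq}(a)\in\Delta$ for all $p\neq q$ is an additive
subgroup of finite index. It is an ideal by the commutator relations, so it
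contains some $J_m$. Therefore $\teps_{pq}(a+J_m)\mapsto\eps_{pq}(a)\Delta$
defines a homomorphism
\[
\psi:St_d(S/J_m)\to SL_d(S)/\Delta.
\]
An element $c\in K(SL_d(S))$ has the same image in $SL_d(S)/\Delta$ as some
$g\in SL_d(S)[m]$. Write $g$ as a product of elementary matrices, and let
$\tilde g$ be the corresponding word in $St_d(S/J_m)$. Then
$\tilde g\in K_2(d,S/J_m)$, so $\tilde g$ is a word in the $\teps_{kl}(a)$
and $\teps_{lk}(a)$. Hence $g\Delta=\psi(\tilde g)$ lies in the image of
$SL^{kl}$. As $\Delta$ was arbitrary, the claim follows.
\end{proof}

\begin{lem}\label{lem:split}
Suppose that $H=GL_d(S)$ is a semidirect product $X\rtimes Y$ with $X$
finitely generated. Then $\hat H=\hat X\rtimes\hat Y$. If in addition
$K(Y)=1$ and the projection $H\to Y$ maps $H[m]$ into $Y[m]$ for every $m$,
then $K(H)=K(X)$.
\end{lem}

\begin{proof}
Every finite index subgroup of $X$ contains a characteristic subgroup $X_0$
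of finite index. The subgroup $X_0Y$ has finite index in $H$ and meets $X$
in $X_0$. So $\hat X\to\hat H$ is injective. Completion is right exact and
preserves retractions, whence $\hat H=\hat X\rtimes\hat Y$. Under the
additional hypotheses, the projection to $\hat Y$ maps $K(H)$ into $K(Y)=1$.
Thus $K(H)=K(H)\cap\hat X=K(X)$.
\end{proof}

\section{$IA(\Phi_n)$ and its retracts}\label{sec:IA}

From now on $n\geq4$ and $d=n-1$. We write:
\begin{itemize}
\item $\Phi=\Phi_n$, with free generators $f_1,\dots,f_n$, and $G=IA(\Phi)$.
Automorphisms act on the right, and $[f,g]=fgf^{-1}g^{-1}$.
\item $R=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\sigma_j=x_j-1$.
\item $e_1,\dots,e_n$ for the standard columns, and
$\vec\sigma=\sum_j\sigma_je_j$.
\item $y_{st}$ for the row $\sigma_te_s^T-\sigma_se_t^T$.
\end{itemize}

The Magnus embedding is the injective homomorphism
\[
f\mapsto\begin{pmatrix}\bar f&D(f)\\0&1\end{pmatrix}\qquad(f\in\Phi),
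\]
where $\bar f$ is a monomial and $D(f)$ is a row in $R^n$, determined by
$\bar f_j=x_j$ and $D(f_j)=e_j^T$. If $x_j$ acts on $\Phi'$ by
$g\mapsto f_jgf_j^{-1}$, then $D$ restricts to an embedding of $R$-modules
$\Phi'\to R^n$, and $D([f_t,f_s])=y_{st}$. By \cite{Ba}, assigning to
$\alpha\in G$ the matrix with rows $D(f_j^\alpha)$ gives an isomorphism,
which we treat as an identification,
\[
G=\{A\in GL_n(R)\mid A\vec\sigma=\vec\sigma\}.
\]

Call a row $v\in R^n$ a \emph{syzygy} if $v\vec\sigma=0$. The rows $y_{st}$
are examples. If $v$ is a syzygy and $w$ is a column such that
$\det(I+wv)=1+vw$ is a unit, then $I+wv\in G$. We shall often use the rule
\begin{equation}\label{eq:rule}
(I+wv)(I+w'v')=I+wv+w'v'\qquad\text{if }vw'=0.
\end{equation}

Magnus found generators of $IA(F_n)$ \cite[Chapter 3, Theorem N4]{MKS}, and
Bachmuth and Mochizuki \cite{BM} proved that $Aut(F_n)\to Aut(\Phi_n)$ is
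onto for $n\geq4$. Together these results give the following.

\begin{thm}\label{thm:generators}
The group $G$ is generated by the matrices
\[
E_{r,s,t}=I+e_ry_{st},\qquad t\notin\{r,s\}.
\]
\end{thm}

The automorphism $E_{r,s,t}$ sends $f_r$ to $[f_t,f_s]f_r$ and fixes the
other free generators. The case $r=s$ is allowed.

Fix an index $i$. We apply the notation of \S\ref{sec:background} to
$S_i=\Z[x_i^{\pm1}]$, and label the rows and columns of $d\times d$ matrices
over $S_i$ by the indices different from $i$. Let $L_i$ be the kernel of the
map $GL_d(S_i)\to GL_d(\Z)$ given by $x_i\mapsto1$. Its elements have the
form $I+\sigma_iB$ with $B=(b_{pq})$ a matrix over $S_i$. Put
\begin{equation}\label{eq:iota}
\iota_i(I+\sigma_iB)=I+\sum_{p,q\neq i}b_{pq}\,e_py_{qi}.
\end{equation}

\begin{prop}\label{prop:retract}
The map $\iota_i$ is a homomorphism $L_i\to G$. Setting $x_j=1$ for all
$j\neq i$, and then deleting row and column $i$, gives a homomorphism
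$\rho_i:G\to L_i$ with $\rho_i\circ\iota_i=\mathrm{id}$. In particular $L_i$
is finitely generated.
\end{prop}

\begin{proof}
The matrix \eqref{eq:iota} fixes $\vec\sigma$, has $i$-th row $e_i^T$, and
becomes $I+\sigma_iB$ when row and column $i$ are deleted. These properties
determine it, because $R$ is a domain. They are compatible with products, so
$\iota_i$ is a homomorphism into $G$.

Setting $x_j=1$ for $j\neq i$ turns the equation $A\vec\sigma=\vec\sigma$
into the statement that the $i$-th column of the resulting matrix is $e_i$.
So $\rho_i$ is a homomorphism to $GL_d(S_i)$. Using this statement for every
index, we see that $A$ becomes $I$ when all the variables are set to $1$.
Hence $\rho_i(G)\subseteq L_i$. The equality $\rho_i\circ\iota_i=\mathrm{id}$
is clear, and the last assertion follows from Theorem \ref{thm:generators}.
\end{proof}

\begin{lem}\label{lem:level}
If $I+\sigma_iB\in L_i[m^2]$, then the entries of $B$ lie in $J_m$.
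\end{lem}

\begin{proof}
For an entry $b$, write $\sigma_ib=m^2g+(x_i^{m^2}-1)h$ with $g,h\in S_i$.
Setting $x_i=1$ shows that $\sigma_i$ divides $g$. So, modulo $J_m$,
\[
b\equiv(1+x_i+\dots+x_i^{m^2-1})h\equiv m(1+x_i+\dots+x_i^{m-1})h\equiv0.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kernels}
We have $\hat\rho_i(C(G,\Phi))\subseteq K(L_i)$ and
$\hat\iota_i(K(L_i))\subseteq C(G,\Phi)$.
\end{prop}

\begin{proof}
Given $m$, reduce the Magnus embedding modulo the ideal
$(m,x_1^m-1,\dots,x_n^m-1)$. This gives a homomorphism from $\Phi$ to a
finite group, whose kernel contains a characteristic subgroup $M$ of finite
index. The elements of $G(M)$ are congruent to $I$ modulo that ideal. So
$\rho_i(G(M))\subseteq L_i[m]$, which proves the first inclusion.

Given $M$, let $m$ be the exponent of $\Phi/M$. Then $J_m$ annihilates the
module $\Phi'M/M$. By \eqref{eq:iota}, the automorphism
$\iota_i(I+\sigma_iB)$ fixes $f_i$, and it multiplies each other $f_p$ on the
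left by the element $\sum_qb_{pq}[f_i,f_q]$ of the module $\Phi'$. By Lemma
\ref{lem:level} we get $\iota_i(L_i[m^2])\subseteq G(M)$, which proves the
second inclusion.
\end{proof}

\section{The subgroups $C_i$ and their computation}\label{sec:Ci}

\begin{defn}
Let $C_i=\hat\iota_i(K(L_i))$.
\end{defn}

By Propositions \ref{prop:retract} and \ref{prop:kernels}, $C_i$ is a closed
subgroup of $C(G,\Phi)$, and $\hat\rho_i$ maps it isomorphically onto
$K(L_i)$. They also give $C_i=C(G,\Phi)\cap\hat\iota_i(\hat L_i)$, which is
the definition used in \cite{BE1}.

\begin{prop}\label{prop:iso}
Inside $\widehat{GL_d(S_i)}$ we have $K(L_i)=K(SL_d(S_i))$. Consequently
$C_i\cong K(SL_{n-1}(S))$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:split} to two decompositions of $H=GL_d(S_i)$:
\[
H=L_i\rtimes GL_d(\Z)
=SL_d(S_i)\rtimes Y,\qquad
Y=\{\mathrm{diag}(\pm x_i^j,1,\dots,1)\mid j\in\Z\}.
\]
Both normal factors are finitely generated. The projections are given by
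evaluation at $x_i=1$ and by the determinant, so they preserve congruences
modulo $J_m$. We have $K(GL_d(\Z))=1$ by Theorem \ref{thm:classical}. For
$m\geq3$ the group $Y[m]$ is generated by $\mathrm{diag}(x_i^m,1,\dots,1)$,
so $K(Y)=1$ as well. Therefore $K(L_i)=K(H)=K(SL_d(S_i))$.
\end{proof}

\begin{defn}
For distinct indices $i,k,l$, let $\Lambda_i^{kl}(m)$ be the set of elements
of $\iota_i(L_i)$ of the form
\begin{equation}\label{eq:lambda}
\lambda=I+\sum_{p,q\in\{k,l\}}b_{pq}\,e_py_{qi},\qquad
b_{pq}\in J_m\subseteq S_i.
\end{equation}
\end{defn}

\begin{prop}\label{prop:support}
For all distinct $i,k,l$ and all $m$, the group $C_i$ lies in the closure of
$\Lambda_i^{kl}(m)$ in $\hat G$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:block} and \ref{prop:iso}, $K(L_i)$ lies in the
closure of $SL^{kl}$ in
$\widehat{GL_d(S_i)}=\hat L_i\rtimes\widehat{GL_d(\Z)}$. Taking the first
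component is a continuous map onto $\hat L_i$ which fixes $\hat L_i$
pointwise. On $GL_d(S_i)$ it is $g\mapsto g\,g(1)^{-1}$, so it sends $SL^{kl}$
into $L_i\cap SL^{kl}$. Hence $K(L_i)\subseteq\overline{L_i\cap SL^{kl}}$.

The group $K(L_i)$ also lies in $\overline{L_i[m^2]}$, an open subgroup of
$\hat L_i$ that meets $L_i$ in $L_i[m^2]$. It follows that
$K(L_i)\subseteq\overline{L_i[m^2]\cap SL^{kl}}$. By Lemma \ref{lem:level},
$\iota_i$ maps $L_i[m^2]\cap SL^{kl}$ into $\Lambda_i^{kl}(m)$.
\end{proof}

\begin{cor}\label{cor:orthogonal}
If $j\neq i$, then $\hat\rho_j(C_i)=1$.
\end{cor}

\begin{proof}
Choose distinct $k,l\notin\{i,j\}$. For $\lambda$ as in \eqref{eq:lambda},
the entries of $\lambda-I$ lie in the ideal $(\sigma_i,\sigma_k,\sigma_l)$,
so $\rho_j(\lambda)=I$. Now apply Proposition \ref{prop:support}.
\end{proof}

\section{Centrality and the direct decomposition}\label{sec:central}

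The next lemma is proved in \S\ref{sec:lemma}.

\begin{lem}[Commutation lemma]\label{lem:main}
Let $\pi:G\to Q$ be a homomorphism to a finite group of exponent dividing
$m$. Let $i,k,l$ be distinct, and let $\lambda\in\Lambda_i^{kl}(m)$. Then
$\pi(\lambda)$ commutes with
\begin{enumerate}
\item[\textup{(a)}] $\pi(E_{r,s,t})$ whenever $r\notin\{i,k,l\}$;
\item[\textup{(b)}] $\pi(E_{i,k,t})$ whenever $t\notin\{i,k,l\}$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:central}
Each $C_i$ is central in $\hat G$.
\end{prop}

\begin{proof}
Let $\pi:G\to Q$ be a finite quotient, let $m$ be its exponent, and let
$c\in Q$ be the image of an element of $C_i$. It suffices to show that $c$
commutes with every $\pi(E_{r,s,t})$. By Proposition \ref{prop:support}, for
any distinct $k,l\neq i$ we can write $c=\pi(\lambda)$ with
$\lambda\in\Lambda_i^{kl}(m)$. Each choice of $k,l$ below is possible because
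$n\geq4$.

If $r\neq i$, choose $k,l\notin\{i,r\}$ and apply Lemma \ref{lem:main}(a).

If $r=i$ and $s\neq i$, choose $k=s$ and $l\notin\{i,s,t\}$, and apply Lemma
\ref{lem:main}(b).

If $r=s=i$, choose $k,l\notin\{i,t\}$. Then $\lambda$ fixes $f_t$, so it
commutes with the inner automorphism $f\mapsto f_tff_t^{-1}$, which equals
$\prod_{j\neq t}E_{j,j,t}$. By the first case, $c$ commutes with the images
of all the factors with $j\neq i$. So it commutes with $\pi(E_{i,i,t})$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:kernels} gives maps
\[
\prod_{i=1}^nK(L_i)\xrightarrow{\ \iota\ }C(G,\Phi)
\xrightarrow{\ \rho\ }\prod_{i=1}^nK(L_i),
\]
where $\iota(c_1,\dots,c_n)=\hat\iota_1(c_1)\cdots\hat\iota_n(c_n)$ and
$\rho=(\hat\rho_1,\dots,\hat\rho_n)$. By Proposition \ref{prop:central},
$\iota$ is a homomorphism with central image. By Proposition
\ref{prop:retract} and Corollary \ref{cor:orthogonal}, $\rho\circ\iota$ is
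the identity. Hence $C(G,\Phi)=N\times C_1\times\dots\times C_n$ with
$N=\ker\rho$. Proposition \ref{prop:iso} identifies the factors $C_i$.
\end{proof}

\section{Some transvections that vanish in a finite quotient}
\label{sec:transvections}

Fix $\pi$, $m$ and $i$ as in Lemma \ref{lem:main}, and put
\[
\bb=J_mR=mR+(x_i^m-1)R.
\]

\begin{lem}\label{lem:vanish}
Let $i,p,q$ be distinct, and let $w$ be one of the columns
\[
e_p,\qquad e_p-e_q,\qquad e_p-\sigma_ie_i.
\]
Then $\pi(I+b\,wv)=1$ for every $b\in\bb$ and every syzygy $v$ with $vw=0$.
\end{lem}

\begin{proof}
Take $y=y_{pi}$ in the first two cases and $y=x_p^{-1}y_{pi}$ in the third.
Then $y$ is a syzygy and $yw=\sigma_i$. So $\delta=I+wy$ belongs to $G$, and
it satisfies $\delta w=x_iw$ and $v\delta=v$. By \eqref{eq:rule}, the map
$\chi(a)=I+a\,wv$ is a homomorphism from the additive group of $R$ to $G$,
and $\delta\chi(a)\delta^{-1}=\chi(x_ia)$. Therefore
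\[
\chi(ma)=\chi(a)^m,\qquad
\chi((x_i^m-1)a)=\delta^m\chi(a)\delta^{-m}\chi(a)^{-1}.
\]
Both elements lie in $\ker\pi$, since $m$-th powers do.
\end{proof}

\begin{cor}\label{cor:vanish}
If $i,p,t$ are distinct and $b\in\bb$, then
$\pi(I+b\sigma_i\,e_iy_{pt})=1$.
\end{cor}

\begin{proof}
Choose $q\notin\{i,p,t\}$. As $y_{pt}e_q=y_{pt}e_i=0$, we have
\[
I+b\sigma_i\,e_iy_{pt}
=(I+b\,e_qy_{pt})\bigl(I-b\,(e_q-\sigma_ie_i)y_{pt}\bigr),
\]
and Lemma \ref{lem:vanish} applies to both factors.
\end{proof}

\section{The commutation lemma}\label{sec:lemma}

We keep the notation of \S\ref{sec:transvections} and prove Lemma
\ref{lem:main}.

\subsection{Part (a)}

Write $\lambda$ as in \eqref{eq:lambda}. Since $r\notin\{i,k,l\}$, we have
$y_{ki}e_r=y_{li}e_r=0$, and so $\lambda e_r=e_r$. By \eqref{eq:rule},
\[
\lambda^{-1}E_{r,s,t}\lambda=I+e_ry_{st}\lambda
=\Bigl(\prod_{p,q\in\{k,l\}}\bigl(I+(y_{st}e_p)\,b_{pq}\,e_ry_{qi}\bigr)\Bigr)
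E_{r,s,t}.
\]
The four factors of the product lie in $\ker\pi$ by Lemma \ref{lem:vanish}
with $w=e_r$. \qed

\subsection{Part (b)}

Renumber the indices so that $(k,l,i,t)=(1,2,3,4)$. For a column
$u=(u_1,u_2)^T$ and a row $a=(a_1,a_2)$ over $R$, put
\[
\tilde u=u_1e_1+u_2e_2+e_3,\qquad
z(u,a)=a_1y_{14}+a_2y_{24}-(au)\,y_{34}.
\]
The row $z(u,a)$ is the unique syzygy that is supported in the first four
coordinates and whose first three coordinates are $\sigma_4(a_1,a_2,-au)$.
In particular $z(u,a)\tilde u=0$, so we may define
\[
T(u,a)=I+\tilde u\,z(u,a)\in G,\qquad \tau(u,a)=\pi(T(u,a)).
\]
By \eqref{eq:rule},
\begin{equation}\label{eq:additive}
\tau(u,a+a')=\tau(u,a)\,\tau(u,a').
\end{equation}
Finally, let
\[
\xi(g)=\tau\bigl((g,0)^T,(1,0)\bigr),\qquad
\eta(h)=\tau\bigl((0,h)^T,(0,1)\bigr).
\]
Then $\xi(0)=\pi(E_{3,1,4})$, and we must show that $\pi(\lambda)$ commutes
with $\xi(0)$.

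\medskip\noindent\textbf{Step 1: the functional equation.}
Let $w=(w_1,w_2)^T$ satisfy $aw=0$, and let $b\in\bb$. Then
$z(u+bw,a)=z(u,a)$, and this row annihilates the column $w_1e_1+w_2e_2$. So
\[
T(u+bw,a)=T(u,a)\bigl(I+b\,(w_1e_1+w_2e_2)\,z(u,a)\bigr).
\]
If $w$ is $(0,1)^T$, $(1,0)^T$ or $(1,-1)^T$, the last factor lies in
$\ker\pi$ by Lemma \ref{lem:vanish}. Thus, for all $g,h\in\bb$,
\begin{gather}
\tau\bigl((g,h)^T,(1,0)\bigr)=\xi(g),\qquad
\tau\bigl((g,h)^T,(0,1)\bigr)=\eta(h),\label{eq:one}\\
\tau\bigl((g+h,0)^T,(1,1)\bigr)=\tau\bigl((g,h)^T,(1,1)\bigr).\label{eq:two}
\end{gather}
Expanding both sides of \eqref{eq:two} by \eqref{eq:additive} and
\eqref{eq:one} gives
\begin{equation}\label{eq:functional}
\xi(g+h)\,\eta(0)=\xi(g)\,\eta(h)\qquad(g,h\in\bb).
\end{equation}

\medskip\noindent\textbf{Step 2: conjugation by $\lambda$.}
Let $\lambda$ be any element of $\Lambda_3^{12}(m)$, and let $B=(b_{pq})$ be
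the $2\times2$ matrix of its coefficients in \eqref{eq:lambda}. Then
\[
\lambda=\begin{pmatrix}U&u&0\\0&1&0\\0&0&I_{n-3}\end{pmatrix},\qquad
U=I_2+\sigma_3B,\qquad
u=-B\begin{pmatrix}\sigma_1\\\sigma_2\end{pmatrix},
\]
and $\lambda e_3=\tilde u$. The row $z(u,a)\lambda$ is a syzygy supported in
the first four coordinates, and its first three coordinates are
$\sigma_4(aU,0)$. So it equals $z(0,aU)$, and
\[
\lambda^{-1}T(u,a)\lambda=T(0,aU)=T(0,a)\,T(0,\sigma_3aB).
\]
The last factor is a product of two matrices $I+b\sigma_3e_3y_{p4}$ with
$b\in\bb$ and $p=1,2$. It lies in $\ker\pi$ by Corollary \ref{cor:vanish}.
Taking $a=(1,0)$ and $a=(0,1)$, and using \eqref{eq:one} for
$u_1,u_2\in\bb$, we obtain
\begin{equation}\label{eq:conj}
\xi(u_1)=\pi(\lambda)\,\xi(0)\,\pi(\lambda)^{-1},\qquad
\eta(u_2)=\pi(\lambda)\,\eta(0)\,\pi(\lambda)^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 3: reduction to elementary matrices.}
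For $b\in J_m$, the matrices $I+b\,e_1y_{23}$ and $I+b\,e_2y_{13}$ belong to
$\Lambda_3^{12}(m)$. They lie in $\ker\pi$ by Lemma \ref{lem:vanish}. The
first has $u_1=-b\sigma_2$ and the second has $u_2=-b\sigma_1$, so
\eqref{eq:conj} gives
\[
\xi(-b\sigma_2)=\xi(0),\qquad\eta(-b\sigma_1)=\eta(0).
\]
For an arbitrary $\lambda\in\Lambda_3^{12}(m)$ we have
$u_1=-b_{12}\sigma_2-b_{11}\sigma_1$. By \eqref{eq:functional},
\[
\xi(u_1)\,\eta(0)=\xi(-b_{12}\sigma_2)\,\eta(-b_{11}\sigma_1)
=\xi(0)\,\eta(0).
\]
Hence $\xi(u_1)=\xi(0)$, and \eqref{eq:conj} says that $\pi(\lambda)$
commutes with $\xi(0)$. This completes the proof of Lemma \ref{lem:main}, and
with it the proof of Theorem \ref{thm:main}. \qed

\section{List of notation}

\begin{itemize}
\item $G(M)$, $C(G,\Gamma)$: congruence subgroups and the congruence kernel,
\S1.
\item $S$, $J_m$, $X[m]$, $K(X)$, $SL^{kl}$: the ring $\Z[x^{\pm1}]$, its
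ideals and groups attached to it, \S\ref{sec:background}.
\item $R$, $\sigma_j$, $\vec\sigma$, $y_{st}$, $E_{r,s,t}$: the matrix model
of $G=IA(\Phi_n)$, \S\ref{sec:IA}.
\item $S_i$, $L_i$, $\iota_i$, $\rho_i$: the retracts of $G$, \S\ref{sec:IA}.
\item $C_i$, $\Lambda_i^{kl}(m)$: the direct factors and their
representatives, \S\ref{sec:Ci}.
\item $\bb=mR+(x_i^m-1)R$, \S\ref{sec:transvections}.
\end{itemize}

\end{document}
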